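\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title[Indecomposability of $0$-Hecke poset modules]{On the indecomposability of poset modules of the $0$-Hecke algebra}
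\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Duchamp, Hivert, and Thibon attached to every labelled poset $P$ a module $M_P$ for the $0$-Hecke algebra, with the linear extensions of $P$ as a basis. Whether $M_P$ is indecomposable has since been decided for a number of families of posets, each time by a simple combinatorial criterion.

We prove that the general problem is $\PSPACE$-hard over every field, and $\PSPACE$-complete over every algebraically closed field. Hence, unless $\NP=\PSPACE$, neither indecomposability nor decomposability of $M_P$ can be characterized by the existence of an efficiently checkable structure in $P$.

The proof rests on an exact computation of $\End(M_P)$ for a large class of posets. By attaching suitably labelled chains, we force every endomorphism to keep almost all letters in place. The remaining endomorphisms are triangular and are given by M\"obius inversion in a Boolean lattice. The indecomposable summands are then indexed by the connected components of an explicit subgraph of a hypercube.
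\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simple and projective modules of the $0$-Hecke algebra $H_n(0)$ were determined by Norton~\cite{Norton}. Duchamp, Krob, Leclerc, and Thibon~\cite{DKLT} then identified the Grothendieck ring of the tower $(H_n(0))_n$ with the ring of quasi-symmetric functions. In this correspondence, the generating function of the $P$-partitions of a poset $P$ on $\{1,\dots,n\}$ is the class of a module $M_P$ introduced by Duchamp, Hivert, and Thibon~\cite{DHT}. Its basis is the set of linear extensions of $P$, on which the generators act by antisorting adjacent letters.

Since $H_n(0)$ is far from semi-simple, one of the first questions about such a module is whether it is indecomposable. This has been treated one family at a time. Indecomposability was proved by Berg, Bergeron, Saliola, Serrano, and Zabrocki~\cite{BBSSZ} for the modules of dual immaculate functions, and by Searles~\cite{Searles} for those of extended Schur functions. Tewari and van Willigenburg~\cite{TvW} classified the indecomposable modules among those of quasi-symmetric Schur functions, and K\"onig~\cite{Konig} decomposed the others by computing endomorphism rings. Bardwell and Searles~\cite{BS1} obtained a similar classification in the Young row-strict case. Jung, Kim, Lee, and Oh~\cite{JKLO} showed that all the indecomposable modules arising there are attached to intervals in weak order, and such modules are poset modules~\cite{CKO}. Further sufficient conditions are given in~\cite{BS2}. Closest to our topic, Kim, Lee, and Oh~\cite[Section~7]{KLO} take up the decomposition problem for $M_P$ when $P$ is a regular Schur labelled skew shape. They prove a necessary condition and a sufficient condition for indecomposability, and conjecture a criterion.

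In all these cases the known or conjectured answer can be read off a diagram. Our goal is to show that, under the usual assumptions of complexity theory, no answer of this kind exists for arbitrary posets. Namely, we prove that deciding from $P$ whether $M_P$ is indecomposable is $\PSPACE$-complete over any algebraically closed field, and in particular over $\mathbb C$ (Theorem~\ref{theorem.main}). The lower bound holds over every field. To our knowledge, no hardness result was known for this problem. Our posets are in general not attached to weak order intervals, so the result does not bear on that special case (see Problem~\ref{problem.regular}).

The main difficulty is to control \emph{all} endomorphisms of a module of exponential dimension. We do so with a construction which makes any suitable poset rigid. After it is applied, an endomorphism can only exchange the two letters of certain prescribed pairs. The orthogonal idempotents are then given by M\"obius inversion, as in the algebra of a semi-lattice (see~\cite{Solomon} and~\cite[Section~3.2]{DHST}). On the complexity side, we start from the connectivity problem for Boolean formulas of Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{GKMP}, and use token gadgets in the spirit of Hearn and Demaine~\cite{HD}.

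In Section~\ref{sec:background} we fix notation, write down the equations satisfied by an endomorphism of $M_P$, and recall the connectivity problem.

In Section~\ref{sec:paired} we introduce paired posets $Q$ and their state graphs. We construct the rigid extension $Q^+$, and describe the endomorphism algebra and the indecomposable summands of $M_{Q^+}$ (Theorem~\ref{theorem.end}). None of this depends on the ground field.

In Section~\ref{sec:complexity} we show that state graphs can encode Boolean formulas, and deduce the main theorem.

\section{Background and Notation}
\label{sec:background}

Throughout, $\K$ is a field and modules are right modules.

\subsection{Poset modules}

The \emph{$0$-Hecke algebra} $H_n(0)$ is the $\K$-algebra generated by $\pi_1,\dots,\pi_{n-1}$, subject to
\[
 \pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad
 \pi_i\pi_j=\pi_j\pi_i\quad\text{for $|i-j|\ge2$}.
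\]

A \emph{labelled poset} $P$ is a set of $n$ integers, called \emph{letters}, with a partial order $\prec$. The symbol $<$ and the words ``smaller'' and ``larger'' always refer to the order of the integers. A \emph{word} $w=w_1\cdots w_n$ is an arrangement of all the letters. It has an \emph{ascent} at $i$ if $w_i<w_{i+1}$, and a \emph{descent} otherwise. We write $ws_i$ for the word obtained by exchanging $w_i$ and $w_{i+1}$, and $\LL(P)$ for the set of linear extensions of $P$.

We use three standard facts without further comment. A word is a linear extension as soon as it respects the covers of $P$. If $w\in\LL(P)$, then either $w_i\prec w_{i+1}$ is a cover, or these letters are incomparable and $ws_i\in\LL(P)$. Any two linear extensions are connected within $\LL(P)$ by such exchanges.

\begin{definition}[\textbf{Poset module}~\cite{DHT}]
The $H_n(0)$-module $M_P$ has basis $\LL(P)$ and action
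\begin{equation}
 w\cdot\pi_i=
 \begin{cases}
  w & \text{if $w$ has a descent at $i$,}\\
  ws_i & \text{if $w$ has an ascent at $i$ and $ws_i\in\LL(P)$,}\\
  0 & \text{otherwise.}
 \end{cases}
\end{equation}
\end{definition}

Other conventions in the literature differ from this one by signs, by duality, or by a twist with an (anti)automorphism of $H_n(0)$. These do not affect indecomposability.

For a linear map $f:M_P\to M_P$ we write $f(u)=\sum_v f(u,v)\,v$. We set $f(u,v)=0$ if one of the words $u,v$ is not in $\LL(P)$.

\begin{lemma}
\label{lemma.equations}
The map $f$ is an endomorphism of $M_P$ if and only if, for all $i$ and all words $u,v$ which both have an ascent at $i$,
\begin{align}
 f(us_i,v)&=0, \label{E0}\\
 f(us_i,vs_i)&=f(u,v)+f(u,vs_i)\qquad\text{whenever $u,vs_i\in\LL(P)$.} \label{E1}
\end{align}
\end{lemma}

\begin{proof}
The operator $\pi_i$ is a projection onto the span of the linear extensions with a descent at $i$. So the identities $f(w\pi_i)=f(w)\pi_i$, for $w$ with a descent at $i$, are equivalent to~\eqref{E0}. Assume that they hold, and let $u\in\LL(P)$ have an ascent at $i$. Then $f(u\pi_i)$ and $f(u)\pi_i$ both lie in that span. Their coefficients on $vs_i\in\LL(P)$ are the two sides of~\eqref{E1}.
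\end{proof}

\subsection{Connectivity of Boolean formulas}

Let $\varphi$ be a Boolean formula in conjunctive normal form. Its \emph{solution graph} has the satisfying assignments as vertices, two of them being adjacent if they differ in one variable. Deciding whether this graph is connected is $\PSPACE$-complete~\cite{GKMP}. We need a version in which one solution is supplied. We include a proof, which uses a clocked machine as in~\cite{GKMP}.

\begin{proposition}
\label{proposition.conn}
The following problem is $\PSPACE$-hard: given a formula $\varphi$ in conjunctive normal form and a solution $s$ of $\varphi$, decide whether the solution graph of $\varphi$ is connected.
\end{proposition}

\begin{proof}
Fix a deterministic one-tape machine which runs in polynomial space, always halts, and has a unique accepting configuration $c_{\mathrm{acc}}$ for each input length. Fix an input, with initial configuration $c_0$. Encode configurations cell by cell as bit strings. One step of the machine is then given by a map $\delta$, defined on all bit strings of that length, which fixes the halting configurations. Each output bit of $\delta$ depends on a bounded number of input bits. Choose $N$ of polynomial size such that the machine halts within $T=2^N-1$ steps. For an $N$-bit counter $t$, set
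\[
 \Phi(c,t)=
 \begin{cases}
  (\delta(c),t+1) & \text{if $t<T$,}\\
  (c,t) & \text{if $(c,t)=(c_{\mathrm{acc}},T)$,}\\
  (c_0,0) & \text{otherwise.}
 \end{cases}
\]
If the input is accepted, every orbit of $\Phi$ ends at the fixed point $(c_{\mathrm{acc}},T)$. Otherwise $(c_0,0)$ lies on a second cycle. So the graph with edges $\{z,\Phi(z)\}$ is connected if and only if the input is accepted.

Each bit of $\Phi$ is computed by a decision tree of polynomial size. One scans $t$ up to its lowest zero. If there is none, one scans $c$ up to its first disagreement with $c_{\mathrm{acc}}$. After this, a bounded number of queries suffice. Hence the relation $y=\Phi(x)$ has a conjunctive normal form of polynomial size.

Let $\varphi$ be the formula, on four strings $x,x',y,y'$ and two further bits $m$, which requires
\begin{align*}
 x&=x' &&\text{if $m=00$,} & x=x'\text{ and }y=y'&=\Phi(x) &&\text{if $m=01$,}\\
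 y&=y' &&\text{if $m=11$,} & x=x'=y&=y' &&\text{if $m=10$.}
\end{align*}
The zero assignment is a solution. Define the value of a solution to be $y$ if $m=11$, and $x$ otherwise. The solutions of value $z$ form a connected set: they consist of a subcube with $m=00$, a subcube with $m=11$, a vertex with $m=10$ adjacent to both, and a vertex with $m=01$ adjacent to the first. The only edges which can change the value are those between $m=01$ and $m=11$, and there is one of these joining the values $z$ and $\Phi(z)$ for every $z$. So the solution graph is connected if and only if the graph of $\Phi$ is.
\end{proof}

\section{Endomorphisms of the modules of paired posets}
\label{sec:paired}

This section contains the representation theory. In Section~\ref{ss.paired} we define paired posets and state Theorem~\ref{theorem.end}. The extension $Q^+$ is constructed in Section~\ref{ss.guards}. In Sections~\ref{ss.fixed} and~\ref{ss.skeleton} we show that endomorphisms of $M_{Q^+}$ can only exchange the letters of a pair, and in Section~\ref{ss.end} we determine them all.

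\subsection{Paired posets and their state graphs}
\label{ss.paired}

\begin{definition}
A \emph{paired poset} is a labelled poset $Q$ with a family of disjoint pairs of letters $\{a_q,b_q\}$, indexed by $q\in V$, where $b_q=a_q+1$. The letters in these pairs are called \emph{twins}, and the others \emph{plain}. We require that every cover of $Q$ involves at least one plain letter.
\end{definition}

A \emph{site} is one of the pairs, or a set consisting of a single plain letter. The \emph{skeleton} of a word is obtained by replacing each letter by its site. The \emph{state} of a word is
\[
 \{q\in V\mid \text{$b_q$ occurs before $a_q$}\}.
\]
A word is determined by its skeleton $\kappa$ and its state $\sigma$, and we denote it by $(\kappa,\sigma)$. Since sites are intervals of integers, the skeleton determines the ascents and descents between letters of different sites. We write $\sigma+q$ and $\sigma-q$ for $\sigma\cup\{q\}$ and $\sigma\setminus\{q\}$.

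\begin{remark}
\label{remark.subcube}
For a fixed skeleton $\kappa$, each cover constrains the order of at most one pair. Hence the states $\sigma$ with $(\kappa,\sigma)\in\LL(Q)$ form a subcube of $2^V$, possibly empty.
\end{remark}

\begin{definition}[\textbf{State graph}]
\label{definition.graph}
The vertices of the graph $\Gamma(Q)$ are the states of the linear extensions of $Q$. For $q\notin\sigma$, the states $\sigma$ and $\sigma+q$ are adjacent if there are a skeleton $\kappa$ and a position $i$ such that $u=(\kappa,\sigma)$ and $v=(\kappa,\sigma+q)$ are both in $\LL(Q)$, and one of the following holds:
\begin{enumerate}
 \item[\textup{(L1)}] $u$ has an ascent at $i$, $us_i\notin\LL(Q)$, and $vs_i\in\LL(Q)$;
 \item[\textup{(L2)}] $v$ has a descent at $i$, $vs_i\notin\LL(Q)$, and $us_i\in\LL(Q)$.
\end{enumerate}
There are no other edges.
\end{definition}

In both cases the positions $i,i+1$ carry a cover in one word and not in the other. So one of them holds a letter of the pair $q$, and the other holds a plain letter which is comparable to exactly one of $a_q,b_q$.

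\begin{theorem}
\label{theorem.end}
From a paired poset $Q$ one can construct in polynomial time a labelled poset $Q^+$ with the following property. Over any field $\K$, the algebra $\End(M_{Q^+})$ is isomorphic to the algebra of $\K$-valued functions on the vertices of $\Gamma(Q)$ which are constant on connected components.
\end{theorem}

The proof is completed in Section~\ref{ss.end}. The passage from $Q$ to $Q^+$ cannot be omitted, as the next example shows.

\begin{example}
\label{example.small}
Let $Q=\{1,2,3\}$, with the single relation $1\prec2$ and the single pair $\{2,3\}$. The words $u=123$ and $v=132$ satisfy (L1) at $i=1$. So $\Gamma(Q)$ is connected, and $M_{Q^+}$ is indecomposable. On the other hand, $M_Q$ is the direct sum of the submodules $\K(123-132+312)$ and $\K\,132+\K\,312$.
\end{example}

\subsection{Anchors and guards}
\label{ss.guards}

We build $Q^+$ in two steps. First, for each $q\in V$ we add a new plain letter $d_q$, larger than all letters of $Q$, with the relations $d_q\prec a_q$ and $d_q\prec b_q$. We call $d_q$ the \emph{anchor} of $q$, and the resulting paired poset the \emph{core}. Let $c$ be its cardinality, and set
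\[
 \beta=2c(2c+1).
\]

Next, for each site $S$ of the core we add two chains of new plain letters, the \emph{lower guard} $G_S^-$ and the \emph{upper guard} $G_S^+$. We put the top of $G_S^-$ below the letters of $S$, and the bottom of $G_S^+$ above them. The order of $Q^+$ is generated by all these relations. The guards are labelled in such a way that:
\begin{itemize}
 \item the letters of each guard form an interval of integers;
 \item the letters of the lower guards are smaller, and those of the upper guards are larger, than all core letters;
 \item each guard, read from bottom to top, has exactly $2\beta+3$ \emph{runs}, that is, maximal decreasing factors;
 \item the lengths of all runs of all guards are pairwise distinct.
\end{itemize}
Any sequence of run lengths can be realized; for instance $21\,543\,9876$ has runs of lengths $2,3,4$. There are at most $2c$ guards, hence $O(c^3)$ runs. Using the lengths $2,3,4,\dots$ gives $|Q^+|=O(c^6)$.

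The core and the guards are called the \emph{blocks} of $Q^+$. They are totally ordered by the size of their letters. A cover $x\prec y$ between different blocks involves a core letter, and satisfies $x<y$.

\begin{lemma}
\label{lemma.samegraph}
The poset $Q^+$ is paired, with the same pairs as $Q$, and $\Gamma(Q^+)=\Gamma(Q)$.
\end{lemma}

\begin{proof}
Each new generating relation involves a new plain letter, and the order induced on $Q$ is unchanged. A linear extension of $Q$ becomes one of $Q^+$ if we put the lower guards and then the anchors in front of it, and the upper guards behind it. So the vertices and edges of $\Gamma(Q)$ belong to $\Gamma(Q^+)$.

Conversely, deleting the new letters from a linear extension of $Q^+$ preserves its state. A new letter which forms a cover with one of $a_q,b_q$ is comparable to both. So the two letters involved in (L1) or (L2) lie in $Q$, and these conditions survive the deletion.
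\end{proof}

Until the end of Section~\ref{ss.skeleton}, $f$ denotes an endomorphism of $M_{Q^+}$. For the rest of Section~\ref{sec:paired} we write $\LL=\LL(Q^+)$.

\subsection{Endomorphisms do not move the guards}
\label{ss.fixed}

Call a linear extension \emph{sorted} if it lists the blocks one after the other, in increasing order. All sorted words agree outside the core. The following lemma is the key step.

\begin{lemma}
\label{lemma.sorted}
If $u$ is sorted and $f(u,v)\ne0$, then $v$ is sorted.
\end{lemma}

\begin{proof}
Suppose not. Among the words $v$ with $f(u,v)\ne0$ which are not sorted, choose one with the largest number of inversions. The \emph{segment} of a guard is the set of positions which it occupies in $u$. Call $i$ \emph{inner} if $i$ and $i+1$ lie in the same segment. We claim that for every inner $i$:
\begin{enumerate}[(a)]
 \item if $v_i$ and $v_{i+1}$ are comparable, then $v$ has a descent at $i$ if and only if $u$ has;
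 \item if $v_i$ and $v_{i+1}$ are incomparable, then $v$ has a descent at $i$.
\end{enumerate}
If $u$ has a descent at $i$, then so has $v$ by~\eqref{E0}, and both claims hold. Suppose that $u$ has an ascent at $i$. Since $us_i\notin\LL$, Equation~\eqref{E1} gives
\[
 f(u,w)+f(u,ws_i)=0
\]
for every word $w$ with an ascent at $i$ and $ws_i\in\LL$. If $v$ had a descent between comparable letters, the choice $w=vs_i\notin\LL$ would give $f(u,v)=0$. This proves~(a). If $v$ had an ascent between incomparable letters, the choice $w=v$ would give $f(u,vs_i)\ne0$. The word $vs_i$ has more inversions than $v$, and it is not sorted because it has incomparable letters at $i,i+1$. This proves~(b).

\smallskip
\emph{Step 1: $u$ and $v$ agree somewhere in each segment.}
Fix a guard $G$. Call an inner position $i$ of its segment a \emph{break} unless $v_i$ and $v_{i+1}$ lie in a common guard. At most $2c$ breaks involve a core letter, and they cut the segment into at most $2c+1$ stretches. At any other break, $v_i$ and $v_{i+1}$ lie in different guards. They do not form a cover, so they are incomparable, and by~(b) the guard of $v_{i+1}$ is smaller than that of $v_i$. This happens at most $2c-1$ times in each stretch. So the number of breaks is at most
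\[
 2c+(2c+1)(2c-1)<\beta.
\]

Consider a run of $G$ other than the first and the last, occupying the positions $j,\dots,k$ in $u$. Its \emph{window} is the set of inner positions $\{j-1,j,\dots,k\}$. There are $2\beta+1$ windows, and each position lies in at most two of them. So some window contains no break. For this window, $v_{j-1},\dots,v_{k+1}$ are consecutive elements of one guard. By~(a), $v$ has ascents at $j-1$ and $k$, and descents in between. Thus $v_j\cdots v_k$ is a run of that guard. Runs are determined by their lengths, so $v_j\cdots v_k=u_j\cdots u_k$.

\smallskip
\emph{Step 2: $u$ and $v$ agree on all segments.}
We treat the upper guards from the largest to the smallest. Let $G$ be one of them, and assume that $u$ and $v$ agree to the right of its segment. By Step~1, $u_j=v_j$ for some $j$ in the segment. The elements of $G$ above $u_j$ occur in $v$ after position $j$, and not beyond the segment. So they fill the rest of the segment, and $u$ and $v$ agree from $j$ on.

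Suppose that they disagree in the segment, and let $i$ be the last position where they do. Then $v_{i+1}=u_{i+1}$, and the only element covered by this letter is $u_i\neq v_i$. Hence $v_i$ is incomparable to $v_{i+1}$, and in particular $v_i\notin G$. Neither does $v_i$ lie in a larger guard, since those are located to the right of the segment. So $v_i<v_{i+1}$, which contradicts~(b).

The lower guards are treated in the mirror way, from the smallest to the largest. There $u$ and $v$ agree up to the position $j$ given by Step~1. At a first disagreement $i+1$ in the segment, the letter $v_{i+1}$ would be incomparable to $v_i=u_i$ and would lie in a larger block, again contradicting~(b).

Therefore $v$ is sorted, which is a contradiction.
\end{proof}

Call a letter \emph{fixed} if it has the same position in $u$ and in $v$ whenever $f(u,v)\ne0$.

\begin{corollary}
\label{corollary.guards}
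All letters of the guards are fixed.
\end{corollary}

\begin{proof}
Since guards are chains, it suffices to show that $f(w,v)\ne0$ implies that $w$ and $v$ have the same sequence of blocks. We use induction on the number of inversions of $w$. For sorted $w$ this is Lemma~\ref{lemma.sorted}. Otherwise $w$ has a descent at some $i$ between different blocks. This descent is not a cover, so $u=ws_i\in\LL$ and $f(w)=f(u)\pi_i$. By induction, every word $v'$ occurring in $f(u)$ has the same sequence of blocks as $u$. In particular it has an ascent at $i$, so $v'\pi_i$ is $0$ or $v's_i$. The latter has the same sequence of blocks as $w$.
\end{proof}

\subsection{Endomorphisms preserve skeletons}
\label{ss.skeleton}

We now use the guards to locate the core letters, by moving a fixed letter through $u$ and $v$ simultaneously.

\begin{lemma}[Sliding]
\label{lemma.sliding}
Suppose that $f(u,v)\ne0$ and that position $i$ or $i+1$ holds a fixed letter. Assume that either
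\begin{enumerate}[(i)]
 \item $u$ and $v$ have an ascent at $i$, and $vs_i\in\LL$; or
 \item $u$ and $v$ have a descent at $i$, and $us_i\in\LL$.
\end{enumerate}
Then $f(us_i,vs_i)=f(u,v)$. In particular, $us_i$ and $vs_i$ are both in $\LL$.
\end{lemma}

\begin{proof}
Apply~\eqref{E1} to $(u,v)$ in the first case, and to $(us_i,vs_i)$ in the second. Its last term vanishes, because the fixed letter has different positions in the two words.
\end{proof}

\begin{proposition}
\label{proposition.skeleton}
If $f(u,v)\ne0$, then $u$ and $v$ have the same skeleton.
\end{proposition}

\begin{proof}
For a site $S$ of the core, let $\first_u(S)$ and $\last_u(S)$ be the first and last positions of a letter of $S$ in $u$. Sliding a fixed letter which is not in $S$ does not change how $\first_u(S)$ compares with $\first_v(S)$, nor how $\last_u(S)$ compares with $\last_v(S)$.

Let $x$ be the bottom of $G_S^+$, and slide it to the left. By Corollary~\ref{corollary.guards}, its left neighbors in the two words are either one and the same letter of another guard, or two core letters. In the first case that letter is incomparable to $x$, and Lemma~\ref{lemma.sliding} applies. In the second case both words have an ascent, and Lemma~\ref{lemma.sliding}(i) applies unless the neighbor in $v$ lies in $S$. So we may continue until $x$ immediately follows a letter of $S$ in $v$. As $x$ still follows all of $S$ in $u$, we obtain
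\begin{equation}
\label{equation.last}
 \last_u(S)\le\last_v(S).
\end{equation}
In the same way, the top of $G_S^-$ slides to the right until it immediately precedes a letter of $S$ in $v$. Here too it forms ascents with its core neighbors. This gives
\begin{equation}
\label{equation.first}
 \first_u(S)\ge\first_v(S).
\end{equation}
Taking singletons for $S$, we conclude that all plain letters are fixed.

Now let $S=\{a_q,b_q\}$. We first slide the upper guard of the anchor $d_q$ to the right end of both words, one letter at a time, starting from its top. This is possible because its letters are covered by nothing outside that guard, and form descents with any core letter to their right. Then we slide $d_q$ to the right. Its right neighbors are either one and the same plain letter, or two twins. A plain neighbor is incomparable to $d_q$, because the upper guard of $d_q$ now lies to the right of $S$. With twin neighbors both words have a descent, and Lemma~\ref{lemma.sliding}(ii) applies unless the neighbor in $u$ lies in $S$. In the end $d_q$ immediately precedes a letter of $S$ in $u$, and precedes all of $S$ in $v$. Hence $\first_u(S)\le\first_v(S)$, so that~\eqref{equation.first} is an equality.

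The twins occupy the same set of positions in $u$ and $v$. It follows that the sum of $\last_u(S)$ over all pairs $S$ equals the sum of $\last_v(S)$. So~\eqref{equation.last} is an equality as well.
\end{proof}

\subsection{The endomorphism algebra}
\label{ss.end}

Let $F$ be a $\K$-valued function on the vertices of $\Gamma(Q^+)$. For $(\kappa,\sigma)$ and $(\kappa,\tau)$ in $\LL$, set
\begin{equation}
\label{equation.delta}
 \Delta F(\sigma,\tau)=\sum_{\sigma\subseteq\rho\subseteq\tau}(-1)^{|\tau\setminus\rho|}F(\rho).
\end{equation}
All terms are defined by Remark~\ref{remark.subcube}, and the sum is zero unless $\sigma\subseteq\tau$. For $\sigma\subseteq\tau$ and $q\in\tau\setminus\sigma$, splitting the sum according to whether $q\in\rho$ gives
\begin{equation}
\label{equation.recursion}
 \Delta F(\sigma,\tau)=\Delta F(\sigma+q,\tau)-\Delta F(\sigma,\tau-q).
\end{equation}
Define a linear map $f_F$ on $M_{Q^+}$ by
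\begin{equation}
\label{equation.fF}
 (\kappa,\sigma)\ \longmapsto\sum_{\tau\,:\,(\kappa,\tau)\in\LL}\Delta F(\sigma,\tau)\,(\kappa,\tau).
\end{equation}

\begin{lemma}
\label{lemma.sufficient}
If $F$ is constant on connected components, then $f_F$ is an endomorphism.
\end{lemma}

\begin{proof}
We check the equations of Lemma~\ref{lemma.equations} for $f=f_F$. Let $u$ and $v$ have an ascent at $i$.

If $us_i$ and $v$ have the same skeleton, then the positions $i,i+1$ hold a pair $q$, because only one of these two words has an ascent there. Then $q$ lies in the state of $us_i$ and not in that of $v$. This proves~\eqref{E0}.

Assume now that $u,vs_i\in\LL$. By the same observation, if $u$ and $vs_i$ have the same skeleton then so have $u$ and $v$. So all terms of~\eqref{E1} vanish unless $u=(\kappa,\sigma)$ and $v=(\kappa,\tau)$ for some $\kappa$. They also vanish unless $\sigma\subseteq\tau$. We assume both.

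If the positions $i,i+1$ hold a pair $q$, then all four words lie in $\LL$, since twins do not form a cover. In that case~\eqref{E1} is~\eqref{equation.recursion} for $\sigma\subseteq\tau+q$.

Otherwise $f(u,vs_i)=0$, and we must show that $f(us_i,vs_i)=f(u,v)$. This is clear if both or neither of $us_i$ and $v$ lie in $\LL$. In the remaining two cases we must show that $\Delta F(\sigma,\tau)=0$.

Suppose that $v\in\LL$ and $us_i\notin\LL$. The positions $i,i+1$ carry a cover in $u$ and not in $v$. So they hold a plain letter and a letter of some pair $q\in\tau\setminus\sigma$. Take any $\rho$ with $\sigma\subseteq\rho\subseteq\tau-q$. The words $(\kappa,\rho)$ and $(\kappa,\rho+q)$ lie in $\LL$ by Remark~\ref{remark.subcube}, and at $i,i+1$ they agree with $u$ and $v$ respectively. So they satisfy (L1), and $F(\rho)=F(\rho+q)$. The terms of~\eqref{equation.delta} therefore cancel in pairs.

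If $v\notin\LL$ and $us_i\in\LL$, the same argument applies to the words $us_i$ and $vs_i$, with (L2) in place of (L1).
\end{proof}

\begin{lemma}
\label{lemma.necessary}
Every endomorphism $f$ of $M_{Q^+}$ equals $f_F$ for some function $F$ which is constant on connected components.
\end{lemma}

\begin{proof}
By Proposition~\ref{proposition.skeleton}, we only need to consider the entries $f(u,v)$ where $u=(\kappa,\sigma)$ and $v=(\kappa,\tau)$ are in $\LL$.

We first show that such an entry does not depend on $\kappa$. Let $\theta$ be the permutation of the letters which exchanges $a_q$ and $b_q$ for all $q$ in the symmetric difference of $\sigma$ and $\tau$, so that $v=\theta(u)$. The words $u$ of state $\sigma$ with $u,\theta(u)\in\LL$ are defined by conditions of the form ``$x$ occurs before $y$''. So they are the linear extensions of a poset, and are connected by adjacent exchanges. Such an exchange preserves the state, hence involves different sites. It does not change $f(u,\theta(u))$, since the last term of~\eqref{E1} vanishes by Proposition~\ref{proposition.skeleton}. We may therefore write $f(u,v)=\gamma(\sigma,\tau)$. Set $F(\sigma)=\gamma(\sigma,\sigma)$.

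Let $q$ be in the symmetric difference of $\sigma$ and $\tau$. By Remark~\ref{remark.subcube}, exchanging $a_q$ and $b_q$ in $u$ or in $v$ gives a linear extension. So no letter lying between them forms a cover with either of them. We can thus move the second letter of this pair to the left, in both words, and assume that the pair occupies two adjacent positions. If $q\in\sigma\setminus\tau$, then~\eqref{E0} gives $\gamma(\sigma,\tau)=0$. If $q\in\tau\setminus\sigma$, then~\eqref{E1} gives
\[
 \gamma(\sigma,\tau)=\gamma(\sigma+q,\tau)-\gamma(\sigma,\tau-q).
\]
By~\eqref{equation.recursion} and induction on $|\tau\setminus\sigma|$, we get $\gamma=\Delta F$, that is, $f=f_F$.

Finally, let $u=(\kappa,\sigma)$ and $v=(\kappa,\sigma+q)$ be as in Definition~\ref{definition.graph}. Under (L1), Equation~\eqref{E1} for $(u,v)$ reads $0=f(u,v)+0$. Under (L2), Equation~\eqref{E1} for $(us_i,vs_i)$ reads $f(u,v)=0+0$. In both cases $F(\sigma+q)-F(\sigma)=f(u,v)=0$.
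\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.end}]
By Lemmas~\ref{lemma.samegraph}, \ref{lemma.sufficient}, and~\ref{lemma.necessary}, the map $F\mapsto f_F$ sends the functions which are constant on the components of $\Gamma(Q)$ onto $\End(M_{Q^+})$. The matrix of $f_F$ is triangular with respect to inclusion of states, and its diagonal entry at $(\kappa,\sigma)$ is $F(\sigma)$. So taking the diagonal is an algebra morphism which is inverse to $F\mapsto f_F$.
\end{proof}

\begin{corollary}
\label{corollary.summands}
The module $M_{Q^+}$ is a direct sum of pairwise non-isomorphic indecomposable modules, one for each connected component of $\Gamma(Q)$. The projections are given by~\eqref{equation.fF}, with $F$ the indicator function of a component. In particular, $M_{Q^+}$ is indecomposable if and only if $\Gamma(Q)$ is connected, and in that case $\End(M_{Q^+})=\K$.
\end{corollary}

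\section{Complexity of indecomposability}
\label{sec:complexity}

We can now state our main result. A labelled poset is given as input by its list of relations, and hardness refers to polynomial time many-one reductions.

\begin{theorem}
\label{theorem.main}
Fix a field $\K$. Deciding whether the module $M_P$ of a given labelled poset $P$ is indecomposable is $\PSPACE$-hard. If $\K$ is algebraically closed, it is $\PSPACE$-complete.
\end{theorem}

In Section~\ref{ss.tokens} we describe a family of graphs which occur as state graphs. In Section~\ref{ss.formulas} we encode Boolean formulas in this family. The upper bound and the proof of the theorem are in Section~\ref{ss.upper}.

\subsection{Token systems as state graphs}
\label{ss.tokens}

\begin{definition}[\textbf{Token system}]
A \emph{token system} $\TT$ consists of:
\begin{itemize}
 \item a finite set of \emph{tokens} $V=A\sqcup B$, divided into two \emph{sides};
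 \item a symmetric irreflexive relation $\sim$ of \emph{conflict}, which only relates tokens on the same side;
 \item a set of \emph{rules} $p\Rightarrow q$, where $p$ and $q$ are on opposite sides;
 \item a set of \emph{free} tokens.
\end{itemize}
A \emph{configuration} is a subset $\sigma\subseteq V$ containing no two conflicting tokens. Its elements are \emph{present}, and the other tokens are \emph{absent}. The graph $\Gamma(\TT)$ has the configurations as vertices. Two distinct configurations $\sigma$ and $\sigma+q$ are adjacent if $q$ is free, or if there is a rule $p\Rightarrow q$ with $p\in\sigma$. Traversing an edge, in either direction, is called a \emph{move}.
\end{definition}

\begin{definition}
A token system is \emph{admissible} if, for every rule $p\Rightarrow q$ and every token $r$ with $r=q$ or $r\sim q$:
\begin{enumerate}
 \item[\textup{(A1)}] there is no rule $r\Rightarrow p$;
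 \item[\textup{(A2)}] there is no rule, in either direction, between $r$ and a token $w\sim p$.
\end{enumerate}
\end{definition}

\begin{example}
\label{example.relay}
Take $V=\ZZ/4\ZZ$, with the even residues in $A$ and the odd ones in $B$. Take the rules $j\Rightarrow j+1$, no conflicts, and no free tokens. This system is admissible. Its graph has two components: the empty configuration, and the fifteen others.
\end{example}

\begin{proposition}
\label{proposition.realize}
From an admissible token system $\TT$ one can construct in polynomial time a paired poset $Q$ with $\Gamma(Q)=\Gamma(\TT)$.
\end{proposition}

\begin{proof}
Take a pair $\{a_q,b_q\}$ for each token $q$. The plain letters are either \emph{low}, that is, smaller than all twins, or \emph{high}, that is, larger than all twins. The order is generated by the following relations. Each instance of each line uses its own new letters, where $l,l_0$ are low and $h,h_0$ are high.
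\begin{itemize}
 \item For each ordered pair of tokens with $z\sim w$:
 \[ a_z\prec h\prec l\prec b_w. \]
 \item For each free token $q$:
 \[ l_0\prec a_q. \]
 \item For each rule $p\Rightarrow q$ with $p\in A$:
 \[ l_0\prec a_q,\qquad l_0\prec h\prec a_p,\qquad b_p\prec l,\qquad l\prec a_q,\qquad l\prec b_q. \]
 \item For each rule $p\Rightarrow q$ with $p\in B$:
 \[ b_q\prec h_0,\qquad b_p\prec l\prec h_0,\qquad h\prec a_p,\qquad a_q\prec h,\qquad b_q\prec h. \]
\end{itemize}
We call the letters $l_0$ and $h_0$ \emph{triggers}. Suppose that we reverse the order and exchange $a$ with $b$, low with high, and $A$ with $B$. This preserves the first line and exchanges the last two.

\smallskip
\emph{Vertices.}
For $\sigma\subseteq V$, let $D_\sigma$ be the digraph formed by the generating relations, the arcs $b_z\to a_z$ for $z\in\sigma$, and the arcs $a_z\to b_z$ for $z\notin\sigma$. The linear extensions of state $\sigma$ are the topological orderings of $D_\sigma$. Paths whose inner vertices are plain give the following further arcs between twins, and no others:
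\begin{align}
 &a_z\to b_w &&\text{for $z\sim w$,}\label{arc1}\\
 &b_p\to a_q,\quad b_p\to b_q &&\text{for $p\Rightarrow q$ with $p\in A$,}\label{arc2}\\
 &a_q\to a_p,\quad b_q\to a_p &&\text{for $p\Rightarrow q$ with $p\in B$.}\label{arc3}
\end{align}
Every cycle passes through twins, so we may look for cycles among these arcs and the arcs within pairs.

If $\sigma$ contains $z\sim w$, there is a cycle $b_z\to a_z\to b_w\to a_w\to b_z$. Suppose that $\sigma$ is a configuration. The arcs~\eqref{arc2} and~\eqref{arc3} go from side $A$ to side $B$. Within a side, all arcs go forward in the list
\[
 \{a_z\mid z\notin\sigma\},\quad \{b_z\mid z\in\sigma\},\quad
 \{a_z\mid z\in\sigma\},\quad \{b_z\mid z\notin\sigma\}.
\]
So $D_\sigma$ is acyclic. Therefore the relations do define a paired poset $Q$, and its states are the configurations of $\TT$.

\smallskip
\emph{Edges of $\Gamma(Q)$ are edges of $\Gamma(\TT)$.}
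Let $u=(\kappa,\sigma)$ and $v=(\kappa,\sigma+q)$ satisfy (L1) or (L2), and let $x$ be the plain letter at position $i$ or $i+1$. It does not lie between $a_q$ and $b_q$, since it is comparable to one of them and both $u$ and $v$ are linear extensions.

Under (L2), there would thus be a cover $x\prec b_q$ with $x$ high, or a cover $a_q\prec x$ with $x$ low. There is no generating relation of either form.

Under (L1), either $x\prec a_q$ is a cover with $x$ low and $x\not\prec b_q$, or $b_q\prec x$ is a cover with $x$ high and $a_q\not\prec x$. Inspecting the relations, we see that either $q$ is free, or $x$ is the trigger of a rule $p\Rightarrow q$. In the second case, suppose that $p\notin\sigma$. Then $u$ contains the subword $l_0\,h\,a_p\,b_p\,l\,a_q$ or $b_q\,h\,a_p\,b_p\,l\,h_0$. This contradicts the adjacency of $x$ and the twin in $u$. So $p\in\sigma$, as required.

\smallskip
\emph{Edges of $\Gamma(\TT)$ are edges of $\Gamma(Q)$.}
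Let $\sigma$ and $\sigma+q$ be distinct configurations, and let $p\Rightarrow q$ be a rule with $p\in\sigma$. By the symmetry noted above, we may assume that $p\in A$ and $q\in B$. (The triggers of free tokens lie on no cycle, and play no role here.) Let $l_0$ be the trigger of this rule. Merge $l_0,a_q,b_q$ into a single vertex $X$ of $D_\sigma$, and discard the arcs between them. We claim that the result is acyclic.

A cycle would have to pass through $X$. All tokens in conflict with $p$ or with $q$ are absent. The arcs from $X$ to twins are $X\to a_p$, and $X\to b_w$ for $w\sim q$. Such a $b_w$ has no arc to another twin, so the cycle uses $X\to a_p$. Within side $A$, the only twins reachable from $a_p$ are the $b_w$ with $w\sim p$. The cycle therefore returns to side $B$ at a letter of some token $r$ for which either $r\Rightarrow p$ is a rule, or there is a rule between $r$ and some $w\sim p$. Within side $B$, the only arcs into $X$ come from the letters $a_z$ with $z\sim q$, and no arc within side $B$ enters these. So $r=q$ or $r\sim q$, which contradicts admissibility. This proves the claim.

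Hence there is a linear extension $u$ of state $\sigma$ containing the factor $l_0\,a_q\,b_q$. No generating relation joins $b_q$ to $a_q$ or to $l_0$. So replacing this factor by $l_0\,b_q\,a_q$ or by $b_q\,l_0\,a_q$ gives linear extensions again, and (L1) holds at the position of $l_0$.

If instead $q$ is free, merge its trigger with $a_q$ and $b_q$ in the same way. A cycle through $X$ would now stay within the side of $q$. But there $X$ leads only to letters $b_w$ with $w$ absent, and these have no outgoing arc within their side. We conclude as before.
\end{proof}

\subsection{Token systems built from formulas}
\label{ss.formulas}

The aim of this subsection is the following reduction.

\begin{proposition}
\label{proposition.formula}
From a formula $\varphi$ in conjunctive normal form and a solution $s$ of $\varphi$, one can construct in polynomial time an admissible token system $\TT$ such that $\Gamma(\TT)$ is connected if and only if the solution graph of $\varphi$ is connected.
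\end{proposition}

It follows from Lemmas~\ref{lemma.admissible}, \ref{lemma.no}, and~\ref{lemma.yes} below. We may assume that no clause contains a literal together with its negation. The construction uses two kinds of components, modelled on Example~\ref{example.relay}.

A \emph{gadget} with a nonempty set of \emph{slots} $L$ has the tokens $(\ell,j)\in L\times\ZZ/4\ZZ$. They lie in $A$ for even $j$ and in $B$ for odd $j$. Its rules are
\[
 (\ell,j)\Rightarrow(\ell',j+1)\qquad\text{for all $\ell,\ell'\in L$ and all $j$.}
\]
A gadget is \emph{occupied} if one of its tokens is present. A gadget with a single slot is called a \emph{relay}; it has two tokens on each side.

A \emph{wire} between two tokens $t$ and $t'$, its \emph{ends}, is made of one or two new relays. If $t$ and $t'$ are on opposite sides, there is one relay, and each end conflicts with the two tokens of the relay on its own side. If $t$ and $t'$ are on the same side, there are two relays $R$ and $R'$. The two tokens of $R$ on that side conflict with $t$, and those of $R'$ conflict with $t'$. On the other side, both tokens of $R$ conflict with both tokens of $R'$. In either case each relay has one side \emph{facing} $t$ and one side facing $t'$.

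The system $\TT$ consists of the following parts.
\begin{enumerate}
 \item For each clause there is a \emph{clause gadget}, whose slots are the literals of the clause. Its tokens are called \emph{clause tokens}.
 \item Any two clause tokens with opposite literals are joined by a \emph{primary wire}. The clause gadgets and the relays of the primary wires are the \emph{primary gadgets}.
 \item For each primary gadget $G$ there is a token $g_G$, joined by a \emph{secondary wire} to each token of $G$. There is one more token $g_s$, joined by a secondary wire to each clause token whose literal is false under $s$. The tokens $g_G$ and $g_s$ are the \emph{flags}. They lie in $A$, and they are the only free tokens.
 \item There are three \emph{alarms} $\alpha_1\in B$, $\alpha_2\in A$, $\alpha_3\in B$, without conflicts. We add the rules $g\Rightarrow\alpha_1$ for each flag $g$, as well as $\alpha_1\Rightarrow\alpha_2$ and $\alpha_2\Rightarrow\alpha_3$. For each token $t$ of each gadget, we add $\alpha_2\Rightarrow t$ if $t\in B$, and $\alpha_3\Rightarrow t$ if $t\in A$.
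\end{enumerate}
The first two parts simulate the solution graph. A flag can be added when the simulation reaches $s$, or when some primary gadget is not occupied. The alarms then allow all tokens to be removed.

\begin{lemma}
\label{lemma.admissible}
The system $\TT$ is admissible.
\end{lemma}

\begin{proof}
There are no conflicts inside a gadget. Moreover, two distinct gadgets are in conflict on at most one side. Indeed, every conflict joins a relay to one of its two neighbors along its own wire, and these two neighbors never lie in the same gadget. Nor can two relays each contain an end of the wire of the other, since primary wires end in clause gadgets and secondary wires end in primary gadgets and flags.

Consider a rule $p\Rightarrow q$ inside a gadget $G$, and let $r=q$ or $r\sim q$. Then $r$ is not an alarm. The rules ending at $p$ start in $G$ or at an alarm, and $q\Rightarrow p$ is not a rule. This gives (A1). Suppose that a rule joins $r$ and some $w\sim p$. Neither is an alarm, so they lie in a common gadget $G'$, and $G'\ne G$ because $w\sim p$. Then $r\ne q$, so that $G$ and $G'$ are in conflict on both sides. This is impossible, which gives (A2).

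For a rule $g\Rightarrow\alpha_1$ we have $r=\alpha_1$. There is no rule $\alpha_1\Rightarrow g$. The rules involving $\alpha_1$ join it to flags and to $\alpha_2$, none of which conflicts with $g$.

Finally, let $p\Rightarrow q$ be a rule where $p$ is an alarm. Condition (A2) is empty. A rule $r\Rightarrow p$ forces $r$ to be a flag, $\alpha_1$, or $\alpha_2$, according as $p$ is $\alpha_1$, $\alpha_2$, or $\alpha_3$. In each case $r$ is neither equal to $q$ nor in conflict with it.
\end{proof}

\begin{lemma}
\label{lemma.local}
The following hold in any configuration of $\TT$.
\begin{enumerate}[(a)]
 \item Suppose that a gadget is occupied, and that no token of its slot $\ell$ conflicts with a present token. Then moves inside the gadget lead to a configuration where its present tokens are exactly the four tokens of that slot.
 \item If all relays of a wire are occupied, then its ends are not both present.
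 \item Suppose that the end $t'$ of a wire is absent, and that no token of its relays conflicts with a present token of the relays of another wire. Then moves inside its relays lead to a configuration where none of their present tokens conflicts with the other end $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Starting from a present token $(\ell',j)$, add $(\ell,j+1),\dots,(\ell,j+4)$ in turn, skipping those already present. Then remove the tokens of the other slots.

(b) If $t$ is present, the first relay has no present token facing $t$, so it has one facing $t'$. The same then holds for the second relay, if there is one. Hence $t'$ is absent.

(c) Treat the relays in order, starting next to $t'$. We make the two tokens facing $t$ absent in each. When a relay is treated, its tokens facing $t'$ conflict with no present token, by the hypotheses or by the previous step. If one of its tokens facing $t$ is present, then neither of these two conflicts with a present token, since they have the same conflicts along the wire. So by~(a) we can make all four tokens present, and then remove the two facing $t$.
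\end{proof}

Note that the second hypothesis of~(c) always holds for a secondary wire, since no wire ends in one of its relays.

\begin{lemma}
\label{lemma.no}
If the solution graph of $\varphi$ is not connected, then neither is $\Gamma(\TT)$.
\end{lemma}

\begin{proof}
Let $X$ be a component of the solution graph with $s\notin X$. Call a configuration \emph{quiet} if it contains no flag and no alarm, and all gadgets are occupied. For a quiet $\sigma$, let $C(\sigma)$ be the set of assignments under which the literals of all present clause tokens are true. By Lemma~\ref{lemma.local}(b) no two of these literals are opposite, so $C(\sigma)$ is a nonempty subcube. It consists of solutions, because all clause gadgets are occupied. In particular it lies in a single component. Let $\mathcal X$ be the set of quiet configurations with $C(\sigma)\subseteq X$.

The set $\mathcal X$ is not empty. Indeed, take $x\in X$, and choose in each clause gadget one token whose literal is true under $x$. Each primary wire then has an absent end; fix one, and choose in each of its relays one token facing that end. Finally, choose in each relay of each secondary wire one token facing the flag.

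We claim that $\mathcal X$ is closed under moves. Let $\sigma\in\mathcal X$. No alarm can be added. Every flag is joined by a wire to a present token. For $g_G$ this holds because $G$ is occupied, and for $g_s$ because $s\notin C(\sigma)$. So no flag can be added, by Lemma~\ref{lemma.local}(b). Any move from $\sigma$ therefore uses a rule inside a gadget, and the token at which that rule starts remains present. The new configuration $\sigma'$ is thus quiet. One of $C(\sigma)$ and $C(\sigma')$ contains the other, so $C(\sigma')\subseteq X$.

As the empty configuration is not in $\mathcal X$, the graph $\Gamma(\TT)$ is not connected.
\end{proof}

\begin{lemma}
\label{lemma.yes}
If the solution graph of $\varphi$ is connected, then so is $\Gamma(\TT)$.
\end{lemma}

\begin{proof}
A configuration containing a flag is connected to the empty one. Indeed, we can make $\alpha_1,\alpha_2,\alpha_3$ present in turn, remove all tokens of all gadgets, remove $\alpha_3,\alpha_2,\alpha_1$, and remove the flags. So it suffices to start from a configuration without flags and to reach one with a flag.

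Suppose that some primary gadget $G$ is not occupied. Apply Lemma~\ref{lemma.local}(c) to each wire ending at $g_G$, with $t=g_G$. Then $g_G$ can be added.

Suppose now that all primary gadgets are occupied. Apply Lemma~\ref{lemma.local}(c) to each secondary wire, with $t'$ its flag. After this, no present token of a secondary relay conflicts with a token of a primary gadget. This remains so as long as we only move inside primary gadgets. By Lemma~\ref{lemma.local}(b), there is a solution $x$ such that
\begin{equation}
\label{equation.invariant}
 \text{the literals of all present clause tokens are true under $x$.}
\end{equation}

Let $x'$ be a solution adjacent to $x$. We show how to reach a configuration which satisfies~\eqref{equation.invariant} for $x'$, and in which all clause gadgets are still occupied. We treat the clauses one at a time. Since a clause contains no opposite literals, it has a literal $\ell$ which is true under both $x$ and $x'$. By~\eqref{equation.invariant}, all clause tokens with the opposite literal are absent. So we can apply Lemma~\ref{lemma.local}(c) to each primary wire ending at a token $t$ of the slot $\ell$ of this clause. By Lemma~\ref{lemma.local}(a), we can then replace the content of the clause gadget by the four tokens of this slot. Condition~\eqref{equation.invariant} still holds for $x$. Once all clauses have been treated, it holds for $x'$ as well.

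Following a path from $x$ to $s$, we reach a configuration satisfying~\eqref{equation.invariant} for $s$. There, all tokens joined to $g_s$ by a wire are absent. We apply Lemma~\ref{lemma.local}(c) to these wires with $t=g_s$, and add $g_s$.
\end{proof}

\subsection{Polynomial space and proof of the main theorem}
\label{ss.upper}

For the upper bound we use the following known facts. Over a fixed prime field, matrix products and powers, ranks, and bases of kernels can be computed by uniform Boolean circuits of polynomial size and polylogarithmic depth~\cite{BGH,BCP,Mulmuley}. Such circuits can be evaluated in polylogarithmic space~\cite{Borodin}. We also use Wedderburn's theorem that a finite-dimensional algebra, not necessarily unital, which is spanned by nilpotent elements is nilpotent~\cite{Wedderburn}.

\begin{proposition}
\label{proposition.upper}
If $\K$ is algebraically closed, then the indecomposability of $M_P$ can be decided in space polynomial in $n=|P|$.
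\end{proposition}

\begin{proof}
Let $k$ be the prime field of $\K$. Let $E$ be the endomorphism algebra of $M_P$ over $k$, so that the one over $\K$ is $E\otimes_k\K$. Since $k$ is perfect and $\K$ is algebraically closed, the latter is local if and only if $E/\rad E=k$. Let $f_1,\dots,f_m$ be a basis of $E$. We claim that $E/\rad E=k$ if and only if:
\begin{enumerate}[(i)]
 \item for each $j$ there is a $\lambda_j\in k$ such that $f_j-\lambda_j$ is nilpotent; and
 \item the span $J$ of the $f_j-\lambda_j$ is closed under multiplication.
\end{enumerate}
If $E/\rad E=k$, these conditions hold with $J=\rad E$. Conversely, they imply that $E=k+J$ and that $J$ is an ideal, which is nilpotent by Wedderburn's theorem.

A basis of $E$ is obtained by solving the linear system of Lemma~\ref{lemma.equations}. In characteristic zero, the only candidate for $\lambda_j$ is $\operatorname{tr}(f_j)/\dim M_P$. In characteristic $p$ there are $p$ candidates. So (i) and (ii) are tested by computing matrix powers, products, and ranks. The whole test runs in space polylogarithmic in the size of the linear system, which is $(n!)^{O(1)}$. The system itself need not be stored, since each of its coefficients can be recomputed from $P$ in polynomial space.
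\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Let $(\varphi,s)$ be an instance of the problem of Proposition~\ref{proposition.conn}. Construct $\TT$ by Proposition~\ref{proposition.formula}, then $Q$ by Proposition~\ref{proposition.realize}, and set $P=Q^+$. This takes polynomial time and does not depend on $\K$. The solution graph of $\varphi$ is connected if and only if $\Gamma(\TT)=\Gamma(Q)$ is connected. By Corollary~\ref{corollary.summands}, this holds if and only if $M_P$ is indecomposable. This proves hardness, and Proposition~\ref{proposition.upper} gives completeness.
\end{proof}

Since $\PSPACE$ is closed under complementation, we obtain:

\begin{corollary}
Fix a field $\K$, and assume that $\NP\ne\PSPACE$. Then neither the indecomposability nor the decomposability of $M_P$ admits certificates which can be checked in time polynomial in $|P|$.
\end{corollary}

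For instance, under this assumption decomposability is not equivalent to the occurrence in $P$ of a labelled subposet from some list, even an infinite one, as long as membership in the list can be tested in polynomial time.

Bj\"orner and Wachs~\cite{BW} characterized the posets whose linear extensions form an interval in weak order, and called them \emph{regular}. The posets $Q^+$ are in general not regular, so the following question remains.

\begin{problem}
\label{problem.regular}
Can the indecomposability of $M_P$ be decided in polynomial time when $P$ is regular?
\end{problem}

\end{document}
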